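# A short proof of the uniform, mixed Weyl law for GL(2)

Claude

*Autonomous unpublished manuscript*

## Abstract

Palm's uniform, mixed Weyl law counts the cuspidal representations of GL(2) over a number field that have prescribed local behaviour. Its error term is uniform in level and weight. Palm deduces it from an explicit trace formula. We give a short proof that does not need this formula. Beyond their traces, we use little about the test functions except their support and size. We also correct some constants in the original statement.

## Introduction

### Counting Maass cusp forms

Selberg [Se] showed that a congruence subgroup $\Gamma\ni-1$ of $\mathrm{SL}_2(\mathbb Z)$ has asymptotically $[\mathrm{SL}_2(\mathbb Z):\Gamma]\,T^2/12$ Maass cusp forms with eigenvalue at most $\frac14+T^2$. Palm [P, Theorem 3.2.1] gave an error term that is uniform in the level. He works over any number field and allows discrete series at some real places. This theorem is our subject.

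### Similarity classes

Let $F$ be a number field and $\omega$ a unitary Hecke character. Put $F_v^1=\{x\in F_v:|x|_v=1\}$. Let $I_v(\chi)$ be the representation of $\mathrm{GL}_2(F_v)$ unitarily induced from $(\chi,\omega_v\chi^{-1})$. For each place $v$, choose a set $\mathfrak X_v$ of one of two kinds:

- a single square-integrable representation with central character $\omega_v$;
- all irreducible unitary $I_v(\chi)$ such that $\chi$ and $\omega_v\chi^{-1}$ restrict to a given unordered pair $\{\mu_v,\mu_v'\}$ of characters of $F_v^1$, where $\mu_v\mu_v'=\omega_v|_{F_v^1}$.

In the second case put $n_v=\#\{\mu_v,\mu'_v\}$, and call $\mathfrak X_v$ *unramified* if $n_v=1$. We require $\mu_v=\mu_v'=1$ for almost all $v$. As in [P], complex places are assumed unramified.

The *similarity class* $\mathfrak X$ consists of the cuspidal $\pi$ with central character $\omega$ and $\pi_v\in\mathfrak X_v$ for all $v$. Let $P$ be the set of infinite places of the second kind, and assume $P\neq\emptyset$.

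At an infinite place, define $t_v(\chi)$ by $\chi^2\omega_v^{-1}(y)=|y|_v^{2it_v(\chi)}$ for $y>0$. Then each $\pi\in\mathfrak X$ has spectral parameters $t_v(\pi)\in\mathbb R\cup i(-\frac12,\frac12)$ for $v\in P$, defined up to sign. Put $a_v=2$ for real $v$ and $a_v=3$ for complex $v$.

At a finite place, let $q_v$ be the size of the residue field and $U_v$ the normalizer of the Iwahori subgroup. Let $Z$ be the centre. Define $C_v$ as follows.

| Place | $\mathfrak X_v$ | $C_v$ |
|---|---|---|
| finite | unramified | $1$ |
| finite | $\mu_v/\mu_v'$ of conductor $\mathfrak p_v^N$, $N\ge1$ | $q_v^{N-1}(q_v+1)$ |
| finite | a twist of the Steinberg representation | $(q_v-1)/2$ |
| finite | supercuspidal, induced from $\rho$ on $Z\,\mathrm{GL}_2(\mathfrak o_v)$ | $\dim\rho$ |
| finite | supercuspidal, induced from $\rho$ on $U_v$ | $\frac12(q_v+1)\dim\rho$ |
| real | discrete series of weight $k\ge2$ | $(k-1)/(2\pi)$ |
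| real | principal series | $n_v/(4\pi)$ |
| complex | unramified | $4/(3\pi^2)$ |

Let $V_F$ be the volume of $\mathrm{PGL}_2(F)\backslash\mathrm{PGL}_2(\mathbb A)$ for the measure of §1.1, so that $V_{\mathbb Q}=\pi/6$. Put $C_{\mathfrak X}=V_F\prod_vC_v$.

### The main result

**Theorem (Uniform, mixed Weyl law).** *For all $T_v\ge1$, the number of $\pi\in\mathfrak X$ with $|t_v(\pi)|\le T_v$ for all $v\in P$ is as follows.*

1. *If $F\ne\mathbb Q$, or if some $\mathfrak X_v$ is square-integrable, it equals*
$$C_{\mathfrak X}\prod_{v\in P}T_v^{a_v}+O_F\Big(C_{\mathfrak X}\sum_{u\in P}\frac1{T_u}\prod_{v\in P}T_v^{a_v}\Big).$$
2. *If $F=\mathbb Q$ and no $\mathfrak X_v$ is square-integrable, it equals*
$$C_{\mathfrak X}T^2-d_{\mathfrak X}T\log T+O(C_{\mathfrak X}T),\qquad d_{\mathfrak X}=\frac{n_{\mathfrak X}+2e_{\mathfrak X}}{2\pi}.$$
*Here $T=T_\infty$ and $n_{\mathfrak X}=\prod_{v\le\infty}n_v$. The integer $e_{\mathfrak X}$ counts the characters of $\mathbb Q^\times\backslash\mathbb A^1$ that restrict to $\mu_v$ or $\mu_v'$ on every $F_v^1$.*

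In case 1 we put $d_{\mathfrak X}=0$.

The Theorem covers all three laws of [P, Theorem 3.2.1], with the same uniformity. Apart from the normalization at infinity, its constants differ from the printed ones in three ways.

- The printed factor for a ramified principal series is undefined when $N=1$. The correct factor is $q_v^{N-1}(q_v+1)$.
- The printed Steinberg factor $q_v-1$ counts two unramified twists together.
- Over $\mathbb Q$, the printed secondary coefficient is $2/\pi$. With $r$ ramified primes, the even and odd classes together have coefficient $2^{r+1}/\pi$. The factor $2^r$ is therefore also needed in the third printed law over $\mathbb Q$.

The first and third corrections agree with the classical trace formula in [BLS, §1.2]. The uniform law for congruence subgroups is Corollary 2.2 below. We do not reprove Palm's explicit formulas for traces of Hecke operators.

### Earlier work and the method

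For classes without discrete series, the main term goes back to Reznikov [Re]. Palm's is the only proof of the full theorem known to me, and it is the reference used in [Hu] and [BM]. Related uniform counts appear in [W], [KST] and [BM].

We keep Palm's framework: similarity classes, types, and the trace formula of [GJ]. Band-limited test functions come from Hörmander's method (see [LM]). Comparing orbital integrals with the formal degree is also the approach of [KST]. Four things shorten the proof.

- At finite places the inequality $|\operatorname{tr}\rho|\le\dim\rho$ suffices. We never construct a supercuspidal type or evaluate its character.
- A pseudo-coefficient of the discrete series is written down as a single derivative, formula (3.2). Its support and size can be read off, so no Abel inversion in weight $k\geq2$ is needed. Combining the weights $k$ and $k-2$ is an old idea ([DL], [Hej], [P]), but I have not seen this formula.
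- At the places in $P$, Parseval's identity and Cauchy–Schwarz replace the explicit orbital integrals. Only one weighted integral needs an asymptotic evaluation, and only over $\mathbb Q$.
- Selberg's minorant for a box (see [CEGK, Appendix]) replaces the local Weyl bound and the Tauberian argument.

### Outline

Section 1 proves a smoothed Weyl law, assuming two local propositions. Section 2 removes the smoothing. Section 3 proves the local propositions. No result of [P] is used.

## 1. The GL(2) trace formula

### 1.1. Notation

All implied constants depend at most on $F$. Write $G=\mathrm{GL}(2)$, $\bar G=G/Z$ and $b(\alpha,x)=\left(\begin{smallmatrix}\alpha&x\\0&1\end{smallmatrix}\right)$. Let $K_v$ be $\mathrm{GL}_2(\mathfrak o_v)$, $\mathrm O(2)$ or $\mathrm U(2)$, with probability measure $d\kappa$.

At finite places, $dx$ and $d^\times\alpha$ give volume one to $\mathfrak o_v$ and $\mathfrak o_v^\times$. At infinite places, $dx$ is Lebesgue measure, and $d^\times\alpha$ is $dy/y$ times the probability measure on $F_v^1$. On $\bar G(F_v)$ we use
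$$dg=|\alpha|_v^{-1}\,d^\times\alpha\,dx\,d\kappa,\qquad g=b(\alpha,x)\kappa.$$
At a finite place, $ZK_v/Z$ then has volume $1$ and $U_v/Z$ has volume $2/(q_v+1)$. At an infinite place we obtain the hyperbolic volume on $G(F_v)/ZK_v$. There, $r(g)$ denotes the distance by which $g$ moves the base point.

Let $S$ be the set of finite places at which $\mathfrak X_v$ is not unramified. Let $S'\subset S$ consist of the places where it is a twist of Steinberg or is induced from $U_v$. We have $C_v\ge(q_v-1)/2$ for $v\in S$ (see §3.3), and $C_v\gg1$ for all $v$. Only boundedly many places have $q_v<9$, so
$$4^{|S|}\prod_{v\in R}C_v\ll C_{\mathfrak X}\quad\text{for every set $R$ containing at most one finite place.}\tag{1.1}$$
Finally, put
$$\mathbf T=\prod_{v\in P}T_v,\qquad \mathcal E=C_{\mathfrak X}\sum_{u\in P}\frac1{T_u}\prod_{v\in P}T_v^{a_v}\ \ge\ C_{\mathfrak X}\mathbf T .$$

### 1.2. The test functions

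Call an even real function $h$ *$T$-admissible* if $h(t)=\int\hat h(u)e^{itu}du$ with $\hat h$ smooth and supported in $[-1,1]$, and
$$h(t)\ll(1+\max(0,|t|-T))^{-4}\qquad(t\in\mathbb R).$$
Then $\hat h\ll T$. Put $\ell(h)=\int h(t)\log(2+|t|)\,dt$. Throughout Section 1, $h_v$ is a $T_v$-admissible function for each $v\in P$.

Let $M_v(\chi)f(g)=\int f(w_0b(1,x)g)\,dx$ be the standard intertwiner on $I_v(\chi)$, where $w_0=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. Each $K_v$-type $\tau$ occurs at most once in $I_v(\chi)$ (see [Ca] for finite $v$). After restricting functions to $K_v$, the operator $M_v(\chi|\cdot|^s)$ therefore acts on $\tau$ as a scalar $m_\tau(s)$ times a fixed isomorphism.

**Proposition 1.1 (Test functions).** *There are functions $\phi_v\in C_c^\infty(G(F_v),\omega_v^{-1})$, invariant under $K_v$-conjugation, with the following properties.*

**(a) Traces.** *Let $\pi$ be irreducible, unitary and infinite-dimensional, with central character $\omega_v$. If $\pi\notin\mathfrak X_v$, then $\operatorname{tr}\pi(\phi_v)=0$. If $\pi\in\mathfrak X_v$, the trace is $h_v(t_v(\pi))$ for $v\in P$ and $1$ for $v\notin P$.*

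**(b) Finite places.** *We have $\phi_v(1)=C_v$. For $v\notin S$, $\phi_v$ is $1_{ZK_v}$ times a character of the determinant. For $v\notin S'$, $|\phi_v|\le C_v1_{ZK_v}$. For $v\in S'$, $|\phi_v|$ is at most the average of the $K_v$-conjugates of $C_v(3\cdot1_{U_v}+4q_v^{-1}1_{ZK_v})$.*

**(c) Infinite places.** *We have $\phi_v(g)=0$ for $r(g)>1$. For $v\notin P$, $\phi_v(1)=C_v$ and $\phi_v\ll C_v$. For $v\in P$, $\phi_v\ll T_v^{a_v}$ and $\phi_v(1)=\int h_v\,d\nu_v$, where $\nu_v$ has density $\frac12a_vC_v|t|^{a_v-1}+O(e^{-|t|})$.*

**(d) Induced representations.** *There is a set $Y_v$ of at most two characters of $F_v^1$. It is $\{\mu_v,\mu_v'\}$ at principal series places and is empty at supercuspidal places. Let $\chi$ be unitary. Unless $\chi|_{F_v^1}\in Y_v$, the function $\phi_v$ acts by zero on $I_v(\chi)$, and also on $\chi\circ\det$ when $\chi^2=\omega_v$. Its trace norm on these representations is at most $1$ for finite $v\notin S$ and at most $2$ for $v\in S$. It is $O(T_v)$ for $v\in P$ and $O(C_v)$ at discrete series places.*

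**(e) Intertwiners.** *Let $\chi$ be unitary with $\chi|_{F_v^1}\in Y_v$, and put $\eta=\chi^2\omega_v^{-1}$. At a principal series place, $\phi_v$ acts on $I_v(\chi)$ through one $K_v$-type $\tau$, and $m_\tau(s)$ is proportional to $L_v(2s,\eta)/L_v(2s+1,\eta)$. At a Steinberg or discrete series place, it acts through two types. The quotient $c_v(s)$ of their scalars satisfies, respectively,*
$$\frac{c_v'}{c_v}(0)\ll\log q_v,\qquad \Big|\frac{c_v'}{c_v}(0)\Big|=\frac{k-1}{t_v(\chi)^2+(k-1)^2/4}.$$

### 1.3. The coarse trace formula

Put $\phi=\prod_v\phi_v$. It is invariant under conjugation by $\prod_vK_v$, so the trace formula [GJ, Theorem 6.33] reads
$$\sum_{\pi\text{ cuspidal}}\operatorname{tr}\pi(\phi)=V_F\phi(1)-J_{\rm one}-J_{\rm res}+J_{\rm par}+J_{\rm hyp}+J_{\rm ell}+J_{\rm Eis}.\tag{1.2}$$
The left side converges absolutely. The terms on the right are
$$J_{\rm one}=\sum_{\chi^2=\omega}\int_{\bar G(\mathbb A)}\phi(g)\chi(\det g)\,dg,\qquad J_{\rm res}=\frac14\sum_{\chi^2=\omega}\operatorname{tr}\big(M(\chi)I(\chi)(\phi)\big),$$
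$$J_{\rm par}=\operatorname{vol}(F\backslash\mathbb A)\ \underset{s=1}{\rm f.p.}\int_{\mathbb A^\times}\phi(b(1,x))|x|^s\,d^\times x,$$
$$J_{\rm hyp}=\lambda\sum_{\alpha\in F^\times,\ \alpha\ne1}\int_{\mathbb A}\phi\big(b(\alpha,(\alpha-1)x)\big)\sum_v\log\|(1,x_v)\|_v\,dx,$$
$$J_{\rm ell}=\int_{\bar G(F)\backslash\bar G(\mathbb A)}\ \sum_{\gamma\in\bar G(F)\text{ elliptic}}\phi(g^{-1}\gamma g)\,dg,$$
$$J_{\rm Eis}=\frac1{4\pi}\int\operatorname{tr}\big(M(\chi)^{-1}M'(\chi)I(\chi)(\phi)\big)\,d\chi .$$

Here $\chi$ runs over unitary Hecke characters, and $d\chi=dt$ on each line $\chi|\cdot|^{it}$. The global intertwiner $M(\chi)$ is unitary, and $M'(\chi)$ is the derivative of $M(\chi|\cdot|^s)$ at $s=0$.

The symbol f.p. denotes the constant Laurent coefficient. The constant $\lambda=\operatorname{vol}(F^\times\backslash\mathbb A^1)$ equals $\frac12$ for $\mathbb Q$. The height $\|\cdot\|_v$ is the maximum norm at finite places, the Euclidean norm at real places, and its square at complex places.

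**Theorem 1.2 (Smoothed Weyl law).**
$$\sum_{\pi\in\mathfrak X}\prod_{v\in P}h_v(t_v(\pi))=V_F\prod_{v\notin P}C_v\prod_{v\in P}\int h_v\,d\nu_v-\tfrac12d_{\mathfrak X}\,\ell(h_\infty)+O(\mathcal E).$$
*The middle term is present only in case 2 of the main Theorem.*

By (a) and multiplicity one, the left side is the left side of (1.2). By (b) and (c), the first term on the right is $V_F\phi(1)$. The next four subsections estimate the other distributions and so prove Theorem 1.2.

### 1.4. The one-dimensional and residual distributions

Let $\mathcal Y$ be the set of unitary Hecke characters with $\chi|_{F_v^1}\in Y_v$ for all $v$. By (d), no other character contributes to (1.2).

**Lemma 1.3.** *At most $O(2^{|S|})$ elements of $\mathcal Y$ have a given vector $(t_v(\chi))_{v\mid\infty}$. The elements whose vector lies in a given unit cube form a set of measure $O(2^{|S|})$.*

*Proof.* Let $\mathcal Y_0$ be the group of unitary Hecke characters that are trivial on every $F_v^1$. It depends only on $F$, and $\mathcal Y$ is a union of $O(2^{|S|})$ of its cosets.

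Restrict the elements of $\mathcal Y_0$ to $\prod_{v\mid\infty}\mathbb R_{>0}$. The kernel of this map is the dual of the class group. Its image is the annihilator of the unit lattice. The map is therefore proper with finite kernel, and both claims follow by translation. ∎

If $\chi^2=\omega$, then all $t_v(\chi)$ vanish. So $J_{\rm one}$ and $J_{\rm res}$ have $O(2^{|S|})$ nonzero terms. Since $M(\chi)$ is unitary, (d) and (1.1) give
$$|J_{\rm one}|+|J_{\rm res}|\ll4^{|S|}\,\mathbf T\prod_{v\mid\infty,\ v\notin P}C_v\ll\mathcal E .$$

### 1.5. The parabolic and hyperbolic distributions

Put $w_v(\alpha,x)=\log\|(\alpha-1,x)\|_v$. When $\alpha=1$ and $v$ is finite, add the constant $\log q_v/(q_v-1)$, so that $w_v(1,\cdot)$ has mean zero on $\mathfrak o_v$. Define
$$A_v(\alpha)=\int\phi_v(b(\alpha,x))\,dx,\qquad W_v(\alpha)=\int\phi_v(b(\alpha,x))\,w_v(\alpha,x)\,dx .$$
Then, with a constant $\lambda_0$ depending only on $F$,
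$$J_{\rm par}+J_{\rm hyp}=\lambda_0\prod_vA_v(1)+\lambda\sum_{\alpha\in F^\times}\sum_uW_u(\alpha)\prod_{v\ne u}A_v(\alpha).\tag{1.3}$$

For $\alpha\ne1$, this follows from the substitution $x\mapsto x/(\alpha-1)$ and the product formula. For $\alpha=1$, factor the Dedekind zeta function out of $J_{\rm par}$. The expression under f.p., including the volume, becomes $(\frac{\lambda}{s-1}+\lambda_0+\cdots)$ times a product of local factors. These factors are $\int\phi_v(b(1,x))|x|_v^{s-1}dx$, multiplied by $(1-q_v^{-s})/(1-q_v^{-1})$ when $v$ is finite. Their values and derivatives at $s=1$ are $A_v(1)$ and $W_v(1)$.

The trace of an induced representation is
$$\operatorname{tr}I_v(\chi)(\phi_v)=\int A_v(\alpha)\chi(\alpha)|\alpha|_v^{-1/2}\,d^\times\alpha .\tag{1.4}$$
Fourier inversion and (a) therefore give:

- $A_v=0$ at square-integrable places;
- $|A_v|\le n_v=A_v(1)$ at the other finite places;
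- $A_v\ll T_v$ for $v\in P$.

**Proposition 1.4 (Archimedean integrals).** *Let $v\in P$.*

1. *The orbital integral of $\phi_v$ at a fixed regular semisimple element $\gamma$ is $O_\gamma(T_v)$.*
2. *If $|\alpha|_v=1$, then $W_v(\alpha)\ll T_v^{a_v-1}$, unless $v$ is real and $\alpha=1$. In that case $W_v(1)=-\frac{n_v}{2\pi}\ell(h_v)+O(T_v)$.*

We now estimate (1.3). At a finite place, (b) shows that $\phi_v(b(\alpha,x))\ne0$ forces $\alpha\in\mathfrak o_v^\times$, and then $x\in\mathfrak o_v$. At an infinite place, $\alpha$, $\alpha^{-1}$ and $x$ are bounded on the support. Hence $\alpha$ runs through a finite set of units that depends only on $F$.

The integral of $|w_u|$ over these ranges of $x$ is $O(1)$. So $W_u(\alpha)\ll\sup|\phi_u|$. Moreover, $W_u(\alpha)=0$ for finite $u\notin S$ if $\alpha=1$ or $|\alpha-1|_u=1$.

There are thus $O(1+|S|)$ terms with $u\notin P$, each of size $O(2^{|S|}C_u\mathbf T)$. By (1.1), they contribute $O(\mathcal E)$. So does the first term of (1.3).

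The terms with $u\in P$ vanish if there is a square-integrable place. If $|P|\ge2$, they are
$$\ll2^{|S|}T_u^{a_u}\prod_{v\in P,\ v\ne u}T_v\ll\mathcal E .$$
In the remaining case $F$ has one infinite place. Every unit then has absolute value one, and Proposition 1.4(2) applies. We conclude that
$$J_{\rm par}+J_{\rm hyp}=\begin{cases}O(\mathcal E)&\text{in case 1,}\\[2pt] -\dfrac{n_{\mathfrak X}}{4\pi}\,\ell(h_\infty)+O(\mathcal E)&\text{in case 2.}\end{cases}$$

### 1.6. The elliptic distributions

Elements of Atkin–Lehner type bring large class numbers into $J_{\rm ell}$ (compare [Kn]). We compensate by saving a factor $q_v$ at each place of $S'$.

For elliptic $\gamma$, let $E=F[\gamma]$ and let $H$ be the torus $E^\times/F^\times$. Give the maximal compact subgroup of $H(F_v)$ volume one at finite places, and use the standard measures at infinity. Unfolding gives
$$|J_{\rm ell}|\le\sum_{\{\gamma\}}\operatorname{vol}(H(F)\backslash H(\mathbb A))\prod_v|O_\gamma(\phi_v)|,\qquad O_\gamma(\phi_v)=\int_{H(F_v)\backslash\bar G(F_v)}\phi_v(g^{-1}\gamma g)\,dg .$$

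Put $j(\gamma)=(\operatorname{tr}\gamma)^2/\det\gamma$, so that $j(\gamma)\ne4$. Over $F$, and over each $F_v$, the conjugacy class of $\gamma$ in $\bar G$ is determined by $j(\gamma)$ and the algebra generated by $\gamma$. Indeed, if the trace is nonzero we scale it to $1$. If it is zero, the algebra determines $\det\gamma$ modulo squares.

For a contributing class, $j(\gamma)$ is integral by (b) and bounded at infinity by (c). So it lies in a finite set depending only on $F$. Let $\Sigma$ consist of the infinite places and the primes that divide one of the numbers $j(\gamma)-4$.

*Places in $\Sigma$.* Only finitely many local conjugacy classes occur, and the supports of the $\phi_v$ lie in fixed compact sets modulo $Z$. So $O_\gamma(\phi_v)\ll C_v$ for $v\notin P$. For $v\in P$, Proposition 1.4(1) gives $O_\gamma(\phi_v)\ll T_v$.

*Places outside $\Sigma$.* We use the standard count of fixed points in the tree of $\bar G(F_v)$.

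Suppose that $\gamma$ fixes a vertex. After scaling, $\gamma$ is integral with unit determinant and unit discriminant. Then $E$ is unramified at $v$, and $\mathfrak o_v[\gamma]$ is the maximal order. The fixed set is a single vertex if $v$ is inert, and an apartment if $v$ splits. If $\gamma$ fixes no vertex, it preserves at most one edge.

In every case, the fixed vertices form at most one $H(F_v)$-orbit, and so do the fixed edges. The stabilizers are the maximal compact subgroup of $H(F_v)$. Therefore
$$O_\gamma(1_{ZK_v})\le1,\qquad O_\gamma(1_{U_v})\le\frac2{q_v+1}.$$
By (b), $|O_\gamma(\phi_v)|\le C_v$ for $v\notin S'$, and $|O_\gamma(\phi_v)|\le10C_v/q_v$ for $v\in S'$.

*The global factor.* We have just seen that $E/F$ is unramified outside $S'\cup\Sigma$ for every contributing class. There are $O(2^{|S'|})$ such quadratic extensions, and their discriminants satisfy $|D_E|\ll\prod_{v\in S'}q_v$. The elementary half of the Brauer–Siegel theorem [La, Ch. XVI] bounds class number times regulator in fixed degree. It gives
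$$\operatorname{vol}(H(F)\backslash H(\mathbb A))\ll h_ER_E\ll|D_E|^{2/3}.\tag{1.5}$$
Altogether,
$$J_{\rm ell}\ll C_{\mathfrak X}\mathbf T\prod_{v\in S'}20\,q_v^{-1/3}\ll C_{\mathfrak X}\mathbf T\le\mathcal E .$$

### 1.7. The Eisenstein distribution

Write $h(\chi)=\prod_{v\in P}h_v(t_v(\chi))$. On a type $\tau=\bigotimes\tau_v$, the global intertwiner acts by a scalar $m_\tau(s)$ that is proportional to $\prod_vm_{\tau_v}(s)$ for $\operatorname{Re}s>\frac12$. The integrand of $J_{\rm Eis}$ is
$$\sum_\tau\frac{m_\tau'}{m_\tau}(0)\prod_v\operatorname{tr}\big(I_v(\chi_v)(\phi_v)\mid\tau_v\big).\tag{1.6}$$

*Suppose that some place $u$ is square-integrable.* If it is supercuspidal, then $\mathcal Y$ is empty. Otherwise, by (a) and (d), the traces on the two types at $u$ are $\pm\vartheta$ with $\vartheta\ll1$ for Steinberg and $\vartheta\ll C_u$ for discrete series. Pairing these types turns (1.6) into
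$$\vartheta\,\frac{c_u'}{c_u}(0)\prod_{v\ne u}\operatorname{tr}I_v(\chi_v)(\phi_v).$$
If there is a second square-integrable place, this is zero. If not, the last product is $h(\chi)$.

Now sum over unit cubes with Lemma 1.3. In the discrete series case, the suprema of the function in (e) over the unit intervals in $t_u$ have sum $O(1)$, uniformly in $k$. In the Steinberg case, $\log q_u\ll C_u$. Either way, $J_{\rm Eis}\ll2^{|S|}C_u\mathbf T\ll\mathcal E$.

*Suppose that no place is square-integrable.* Then (1.6) has one term. Let $\eta=\chi^2\omega^{-1}$, let $L(s,\eta)$ be its Hecke $L$-function, and let $\Lambda(s,\eta)=\prod_{v}L_v(s,\eta)$ include the gamma factors. By (e), $m_\tau(s)$ is proportional to $\Lambda(2s,\eta)/\Lambda(2s+1,\eta)$.

We use two standard facts [IK, Ch. 5].

- $\Lambda(s,\eta)$ is proportional to $N_\eta^{-s}\Lambda(1-s,\bar\eta)$, where $N_\eta$ is $|D_F|$ times the norm of the conductor.
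- On $\operatorname{Re}s\ge1$, the function $L'/L$ is regular and of polynomial growth, apart from the possible pole of $L$. No uniformity in $\eta$ is needed here.

The first fact and Stirling's formula give, for $\eta\ne1$,
$$\frac{m_\tau'}{m_\tau}(0)=-2\sum_{v\in P}(a_v-1)\log(2+|t_v(\chi)|)-4\operatorname{Re}\frac{L'}L(1,\eta)+O(\log2N_\eta).\tag{1.7}$$
By Lemma 1.3, $\int_{\mathcal Y}|h(\chi)|\,d\chi\ll2^{|S|}\mathbf T$. Also $\log2N_\eta\ll1+\sum_{v\in S}C_v$. So by (1.1), the last term of (1.7) contributes $O(\mathcal E)$.

For the middle term, fix a line in $\mathcal Y$ and put $f(t)=h(\chi|\cdot|^{it})$. The Fourier transform of $f$ is supported in $[-|P|,|P|]$. For $\sigma>1$, expand $L'/L$ in its Dirichlet series. Only ideals of norm at most $e^{|P|/2}$ survive the integration, so
$$\int f(t)\operatorname{Re}\frac{L'}L(\sigma+2it,\eta)\,dt\ll\int|f(t)|\,dt .$$
Let $\sigma\to1$. The bound persists, except that a pole at $1+2it_0$ adds $O(|f(t_0)|)=O(1)$. Poles correspond to characters in $\mathcal Y$ with square $\omega$, and there are $O(2^{|S|})$ of these. So the middle term contributes $O(2^{|S|}\mathbf T)=O(\mathcal E)$.

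The first term of (1.7) contributes $O(2^{|S|}\mathbf T\sum_{v\in P}\log2T_v)$. This is $O(\mathcal E)$ if $F\ne\mathbb Q$. If $F=\mathbb Q$, then $\mathcal Y$ consists of $e_{\mathfrak X}$ lines, and we obtain
$$J_{\rm Eis}=-\frac{e_{\mathfrak X}}{2\pi}\,\ell(h_\infty)+O(\mathcal E).$$
This completes the proof of Theorem 1.2. ∎

## 2. Counting automorphic representations

### 2.1. The proof of the Weyl law

Let $1_T$ be the indicator function of $\{|t|\le T\}$.

**Lemma 2.1.** *For $T\ge1$ there are $T$-admissible functions $h^\pm$ with $h^-\le1_T\le h^+$ on $\mathbb R\cup i[-\frac12,\frac12]$ and*
$$h^\pm(t)-1_T(t)\ll(1+||t|-T|)^{-4}+(1+|t|)^{-4}\qquad(t\in\mathbb R).$$

*Proof.* Let $\beta$ be the square of the Fourier transform of an even, non-negative bump function on $[-\frac12,\frac12]$, scaled so that $\int\beta=1$. Then $\beta\ge0$ on $\mathbb R$, and $\beta\ge\beta(0)>0$ on $i\mathbb R$. Put
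$$\delta(t)=\int_{|y|\ge||t|-T|}\beta(y)\,dy .$$
On $\mathbb R$ we have $|1_T*\beta-1_T|\le\delta$.

We also have $\delta\le B_1\,\delta*\beta$ for an absolute constant $B_1$. Indeed, if $||t|-T|\ge1$, then $\delta(t+y)\ge\delta(t)$ for all $y$ in one of the intervals $[0,1]$ and $[-1,0]$. Otherwise $\delta(t+y)\gg1$ for $|y|\le1$.

Take
$$h^\pm=(1_T\pm B_1\delta)*\beta\pm B_2\beta .$$
The required inequalities hold on $\mathbb R$ for any $B_2\ge0$. On $i[-\frac12,\frac12]$, the first summand is real and bounded independently of $T$. So they hold there too once $B_2$ is a large absolute constant. The other assertions follow from the rapid decay of $\beta$ and $\delta$. ∎

*Proof of the main Theorem.* Choose $h_v^\pm$ for $T=T_v$. Lemma 2.1 and (c) give
$$\int h_v^\pm\,d\nu_v=C_vT_v^{a_v}+O(T_v^{a_v-1}),\qquad\ell(h_v^\pm)=2T_v\log T_v+O(T_v).$$
So for every choice of signs, Theorem 1.2 shows that $\sum_{\pi\in\mathfrak X}\prod_vh_v^\pm(t_v(\pi))$ satisfies the asserted asymptotic formula.

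Since $0\le1_{T_v}\le h_v^+$, telescoping gives Selberg's inequality
$$\prod_vh_v^+-\sum_u(h_u^+-h_u^-)\prod_{v\ne u}h_v^+\ \le\ \prod_v1_{T_v}\ \le\ \prod_vh_v^+ .$$
Sum it over $\pi\in\mathfrak X$. Each term indexed by $u$ is a difference of two sums with the same asymptotic formula, so it is $O(\mathcal E)$. ∎

### 2.2. The relation to the classical setting

**Corollary 2.2.** *Let $\Gamma\ni-1$ be a congruence subgroup of index $m$ in $\mathrm{SL}_2(\mathbb Z)$. For $T\ge1$, the number $N_\Gamma(T)$ of its Maass cusp forms of weight zero with eigenvalue at most $\frac14+T^2$ satisfies*
$$N_\Gamma(T)=\frac m{12}T^2-d_\Gamma T\log T+O(mT),\qquad0\le d_\Gamma\le\frac{2m}\pi .$$
*The implied constant is absolute.*

*Proof.* Suppose $\Gamma\supset\Gamma(N)$, and let $U\subset G(\hat{\mathbb Z})$ be the preimage of $\Gamma/\Gamma(N)$. The determinant maps $G(\mathbb Q)\backslash G(\mathbb A)/\mathbb R_{>0}\mathrm{SO}(2)U$ onto $(\mathbb Z/N)^\times$. By strong approximation, the fibre over $1$ is $\Gamma\backslash\mathbb H$. Its indicator function is $\varphi(N)^{-1}\sum_{\xi\bmod N}\xi\circ\det$.

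Multiplication by $\xi\circ\det$ maps $\pi$ unitarily to $\pi\otimes\xi$. Taking traces gives
$$N_\Gamma(T)=\frac1{\varphi(N)}\sum_{\mathfrak X}m_{\mathfrak X}\big(N_{\mathfrak X}(T)+O(D_{\mathfrak X}(T))\big).$$
Here $N_{\mathfrak X}(T)$ is the count in the main Theorem. The multiplicity $m_{\mathfrak X}=\dim\pi^{\mathrm{SO}(2)U}$ depends only on $\mathfrak X$ and vanishes for almost all classes. The number $D_{\mathfrak X}(T)$ counts pairs $(\pi,\xi)$ with $\pi\in\mathfrak X$, $|t_\infty(\pi)|\le T$, $\xi\ne1$ and $\pi\otimes\xi\cong\pi$.

For such a pair, $\xi$ belongs to a quadratic field $E$, and $\pi$ is automorphically induced from a Hecke character of $E$ [LL, Proposition 6.5]. The field is real and unramified outside $S$. So there are $O(2^{|S|})$ choices of $E$, each with $D_E\le4\prod_{p\in S}p$.

The class $\mathfrak X$ fixes the local Langlands parameters on inertia. This leaves $O(2^{|S|})$ choices for the restriction of the inducing character to the maximal compact subgroup of $\mathbb A_E^\times$. For each choice, $t_\infty$ lies in a coset of $(\pi/R_E)\mathbb Z$, and each value comes from at most $h_E$ characters. By (1.5),
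$$D_{\mathfrak X}(T)\ll T\prod_{p\in S}4p^{2/3}\ll C_{\mathfrak X}T .$$

Hence $N_\Gamma(T)=c_\Gamma T^2-d_\Gamma T\log T+O(c_\Gamma T)$, where $c_\Gamma$ and $d_\Gamma$ are the corresponding weighted sums of the $C_{\mathfrak X}$ and $d_{\mathfrak X}$. Selberg's asymptotic formula for fixed $\Gamma$ identifies $c_\Gamma$ as $m/12$.

Finally, in case 2 pair the even and odd classes that agree at all finite places. Their values $e_{\mathfrak X}$ add up to $n_{\mathfrak X}$, so their values $d_{\mathfrak X}$ add up to $2n_{\mathfrak X}/\pi$. Their values $C_{\mathfrak X}$ add up to $\frac1{12}\prod_pC_p\ge n_{\mathfrak X}/12$. Thus $d_\Gamma\le24c_\Gamma/\pi$. ∎

## 3. Local harmonic analysis on GL(2)

We now prove Propositions 1.1 and 1.4, dropping the index $v$. Twisting by a unitary character of the determinant affects none of the assertions. We may therefore assume:

- at infinite places, $\omega$ is trivial on $\mathbb R_{>0}$;
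- an unramified class has $\omega=1$ and $\mu=1$;
- a ramified principal series class has $\mu'=1$;
- a twist of the Steinberg representation is the Steinberg representation itself.

### 3.1. Principal series at the infinite places

For $g=(g_{ij})\in\mathrm{SL}_2(\mathbb R)$ put
$$z=\tfrac12\big(g_{11}+g_{22}+i(g_{12}-g_{21})\big)=Re^{i\theta}.$$
Then $R=\cosh(r(g)/2)$. Left or right translation by $\mathrm{SO}(2)$ multiplies $z$ by the standard character. Conjugation by $\operatorname{diag}(-1,1)$ replaces $z$ by $\bar z$.

Let $\epsilon=n_v-1\in\{0,1\}$ be the weight. Let $\varphi_t(r)$ be the diagonal matrix coefficient, at $\operatorname{diag}(e^{r/2},e^{-r/2})$, of a unit vector of weight $\epsilon$ in the principal series with parameter $t$. For real $t$ we have $|\varphi_t|\le1=\varphi_t(0)$. Define $d\nu$ as
$$\frac{t\tanh\pi t}{4\pi}\,dt,\qquad\frac{t\coth\pi t}{2\pi}\,dt,\qquad\frac{2t^2}{\pi^2}\,dt$$
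in the real weight 0, real weight 1 and complex cases. Put $\Phi(r)=\int h(t)\varphi_t(r)\,d\nu(t)$.

In weight 0, let $\phi(g)=\Phi(r(g))$. In weight 1, let $\phi=\Phi(r)\cos\theta$ on $\mathrm{SL}_2(\mathbb R)$. Extend it by the central character, and by zero to negative determinants.

We quote the classical Paley–Wiener and Plancherel theorems for this transform ([Koo, §2]; see also [Hej]). They state the following.

- The function $\phi$ is smooth and is supported in $r\le1$.
- It acts through the lowest $K$-type, with trace $h(t)$. In weight 0 it acts on the trivial representation by $h(i/2)$.
- $\int_0^\infty\Phi(r)^2(\sinh r)^{a-1}dr$ is a constant multiple of $\int h^2\,d\nu$.

It follows that
$$\Phi\ll T^a,\qquad\int_0^1\Phi(r)^2r^{a-1}\,dr\ll T^a .\tag{3.1}$$
This gives (a), (c) and (d).

At a real place, the scalar of the intertwiner on weight $l$ is proportional to
$$\frac{\Gamma(s')\,\Gamma(s'+\frac12)}{\Gamma(s'+\frac{1+l}2)\,\Gamma(s'+\frac{1-l}2)},\qquad s'=s+it(\chi),$$
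by [Bu, Proposition 2.6.3]. At a complex place, the spherical scalar is $\int_{\mathbb C}(1+|x|^2)^{-2s'-1}dx=\pi/(2s')$. These formulas give (e).

*Proof of Proposition 1.4.* (1) If $\gamma$ is split, its orbital integral is a fixed multiple of a value of $A$, so it is $O(T)$. Otherwise $\gamma$ is a rotation of the hyperbolic plane, say by the angle $2\theta_0$. A point at distance $r_0$ from its centre is moved by the distance $r$ with $\sinh(r/2)=|\sin\theta_0|\sinh r_0$. So the orbital integral is $\ll_\gamma\int_0^1|\Phi(r)|\,r\,dr$. This is $O(T)$ by Cauchy–Schwarz and (3.1).

(2) For $|\alpha|=1$, the element $b(\alpha,x)$ has $2\sinh(r/2)=|x|$. At a complex place, Cauchy–Schwarz gives
$$W(\alpha)\ll\int_0^1|\Phi(r)|\,(1+|\log r|)\,r\,dr\ll T^{3/2}.$$
At a real place, $w(-1,x)=\log2+O(x^2)$. Hence
$$W(-1)=A(-1)\log2+O\Big(\int_0^1|\Phi(r)|\,r^2dr\Big)\ll T .$$

It remains to treat $W(1)$ at a real place. Put $\Psi(2\sinh\frac r2)=\Phi(r)/\cosh^\epsilon\frac r2$, so that $\phi(b(1,x))=\Psi(|x|)$. Put also
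$$Q(y)=\int_{\mathbb R}\Psi\big(\sqrt{x^2+y^2}\big)\,dx .$$
By the definition of $\phi$ and Fourier inversion in (1.4),
$$\cosh^\epsilon(\tfrac u2)\,Q(2\sinh\tfrac u2)=e^{-u/2}A(e^u)=n_v\,\hat h(u).$$
Polar coordinates give, for $s>0$,
$$\int_0^\infty Q(y)y^{s-1}dy=\int_0^{\pi/2}(\sin\theta)^{s-1}d\theta\int_{\mathbb R}\Psi(|x|)|x|^sdx .$$
As $s\to0$, the two factors on the right are $s^{-1}+O(1)$ and $Q(0)+sW(1)+\cdots$. Comparing constant terms yields
$$W(1)=\int_0^\infty\big(Q(y)-Q(0)1_{y<1}\big)\frac{dy}y+O(|Q(0)|).$$
Substitute $y=2\sinh(u/2)$ and use $\hat h\ll T$. We obtain
$$W(1)=n_v\int_0^1\big(\hat h(u)-\hat h(0)\big)\frac{du}u+O(T)=\frac{n_v}{2\pi}\int h(t)\int_0^1\frac{\cos tu-1}u\,du\,dt+O(T).$$
The inner integral is $-\log(2+|t|)+O(1)$. ∎

### 3.2. Discrete series

Let $D_k$ be the discrete series of weight $k$. Fix a smooth function $\psi$ with $\psi(1)=1$ that vanishes beyond $\cosh\frac12$. With $z=x+iy=Re^{i\theta}$ as above, define on $\mathrm{SL}_2(\mathbb R)$
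$$\phi=-\frac1{2\pi}\,\frac{\partial}{\partial y}\Big(\psi(|z|)\operatorname{Im}z^{1-k}\Big).\tag{3.2}$$
Extend $\phi$ by the central character, and by zero to negative determinants. Carrying out the differentiation gives
$$2\pi\phi=\Big((k-1)\psi(R)R^{-k}-\tfrac12\psi'(R)R^{1-k}\Big)\cos k\theta+\tfrac12\psi'(R)R^{1-k}\cos(k-2)\theta .$$
So $\phi$ is invariant under $K$-conjugation. Since $R\ge1$, it satisfies (c).

The function $\phi$ acts only on the weights $\pm k$ and $\pm(k-2)$, and its $L^1$-norm is $O(k)$. This gives (d), with $Y=\{1,\operatorname{sgn}\}$. By the gamma formula of §3.1, the quotient of the two scalars is proportional to $(s'-\frac{k-1}2)/(s'+\frac{k-1}2)$. This gives (e).

For (a), fix $\alpha>0$. As the upper right entry of $\alpha^{-1/2}b(\alpha,\cdot)$ varies, $z$ runs at constant speed along a vertical line. By (3.2), $A(\alpha)$ is therefore the integral of a derivative, and it vanishes. By (1.4), $\phi$ has trace zero on every induced representation, unitary or not.

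Now consider $D_l$ with $l\equiv k\bmod2$. If $l>k$, it has none of the four weights. If $l<k$, it is a constituent of an induced representation whose other constituent has weights at most $l-2<k-2$ in absolute value. In both cases the trace is zero.

On $D_k$, only the weights $\pm k$ contribute. Their matrix coefficients are $z^{-k}$ and $\bar z^{-k}$, with sum $2R^{-k}\cos k\theta$. For functions of $z$, our measure is $2R\,dR\,d\theta$ with $0\le\theta<2\pi$. Hence
$$\operatorname{tr}D_k(\phi)=-\int_1^\infty\big(\psi(R)R^{2-2k}\big)'\,dR=1 .$$

### 3.3. The finite places

We quote two results on types.

- Every supercuspidal representation is compactly induced from an irreducible representation $\rho$ of $ZK$ or of $U$ [Ku].
- Let $\mu\ne1$ have conductor $\mathfrak p^N$, and let $K_0(\mathfrak p^N)$ be the subgroup of $K$ that is upper triangular modulo $\mathfrak p^N$. Let $\rho$ be induced to $K$ from its character $g\mapsto\mu(g_{11})$. Then $\rho$ is irreducible of dimension $q^{N-1}(q+1)$. It occurs exactly in the principal series with pair $\{\mu,1\}$, with multiplicity one ([Ca], [Hen]).

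In the second case, extend $\rho$ to $ZK$ by $\omega$. For an unramified class, let $\rho$ be the trivial representation of $ZK$. In all three cases let $J$ be the group on which $\rho$ is defined, and put
$$\phi^\circ=\operatorname{vol}(J/Z)^{-1}\,\overline{\operatorname{tr}\rho}\;1_J .$$
Then $\pi(\phi^\circ)$ is $1/\dim\rho$ times the projection onto the $\rho$-isotypic subspace. This gives (a) and (d), by Frobenius reciprocity in the supercuspidal case.

For the Steinberg representation we take the negative of Kottwitz's Euler–Poincaré function [Kot, §2]:
$$\phi^\circ=\tfrac{q+1}2\,(-1)^{v(\det)}\,1_U-1_{ZK}.$$
Its trace is $1$ on the Steinberg representation, $-1$ on the trivial representation, and $0$ on all other irreducible unitary representations. On $I(\chi)$ it is a difference of two projections of rank at most one, with images in the Iwahori-fixed vectors. This gives (a), and (d) with $Y=\{1\}$.

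In every case let $\phi$ be the average of the $K$-conjugates of $\phi^\circ$. Averaging preserves traces and does not increase trace norms. Property (b) follows from the two formulas and $|\operatorname{tr}\rho|\le\dim\rho$.

We also check the bound $C_v\ge(q-1)/2$ used in (1.1). It is clear except for supercuspidal $\rho$ on $ZK$. There the group $b(1,\mathfrak o)$ acts non-trivially, since otherwise $\rho$ would factor through the determinant on $K$. A non-trivial character of this group has at least $q-1$ conjugates under the diagonal torus. So $\dim\rho\ge q-1$.

It remains to prove (e). For a ramified principal series, the type $\rho$ contains the section $f$ that is supported on $K_0(\mathfrak p^N)$ inside $K$ and has $f(1)=1$. We have
$$Mf(w_0^{-1})=\int f\left(\begin{smallmatrix}1&0\\-x&1\end{smallmatrix}\right)dx=q^{-N}.$$
So $m_\rho(s)$ is constant, in agreement with $L_v(s,\eta)=1$.

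In the unramified and Steinberg cases, put $X=\eta(\varpi)q^{-2s}$ for a uniformizer $\varpi$. For an Iwahori-fixed section $f$, splitting the integral according to $|x|$ gives
$$Mf(1)=f(w_0)+f(1)(1-q^{-1})\frac X{1-X}.$$
These sections lie in two $K$-types, represented by $(f(1),f(w_0))=(1,1)$ and $(q,-1)$. The corresponding scalars are proportional to
$$\frac{1-X/q}{1-X}=\frac{L_v(2s,\eta)}{L_v(2s+1,\eta)}\qquad\text{and}\qquad\frac{qX-1}{1-X}.$$
For $|X|=1$, the logarithmic derivative of their quotient is $O(\log q)$. This completes the proof of Proposition 1.1. ∎
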